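# Closed manifolds with indefinite special holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every Ricci-flat special holonomy group on Berger's pseudo-Riemannian list, except possibly the indefinite groups $Sp(p,q)$, is the holonomy group of a closed manifold. The tori $T^7$ and $T^8$ carry explicit, real-analytic, geodesically complete metrics with holonomy exactly $G_2^*$ and $Spin(4,3)$, and these metrics have infinite-dimensional moduli. Every irreducible $SU(p,q)$ with $pq>0$ is the holonomy group of a complete analytic metric on the product of a closed surface and a torus. The groups $G_2^{\mathbb C}$ and $Spin(7,\mathbb C)$ occur on nilmanifolds.

## 1. Introduction

The holonomy problem has two halves. The local half asks which groups are holonomy groups of torsion-free connections. The global half asks which of them occur on closed or complete manifolds.

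Chi, Merkulov and Schwachhöfer [CMS] showed that the answers can differ. They found an infinite family of holonomy groups missing from Berger's list [Ber]. They also proved that, apart possibly from $SL(2,\mathbb R)SO(n)$, none of these is the holonomy group of a complete connection. The local half has since been settled for irreducible groups [MS, Br2].

This paper treats the global half for the irreducible groups on Berger's metric list that force the metric to be Ricci-flat. These are also the ones that admit parallel spinors [BK]:

$$SU(p,q),\quad Sp(p,q),\quad G_2,\quad G_2^*,\quad G_2^{\mathbb C},\quad Spin(7),\quad Spin(4,3),\quad Spin(7,\mathbb C). \tag{1}$$

All these groups are taken to be connected, and $G_2^*$ is the split form of $G_2$. We omit $SU(1,1)$, which acts reducibly. "Holonomy group" always means the full holonomy group.

**Previous results.** All the groups in (1) occur locally [Br1, Br2]. The compact ones occur on closed manifolds, by the work of Yau [Y], Beauville [Bea] and Joyce [J]. That work rests on elliptic analysis, and in indefinite signature the equations for $SU(p,q)$, $G_2^*$ and $Spin(4,3)$ are not elliptic.

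Fino and Luján [FL] found a compact nilmanifold with a three-parameter family of invariant metrics of holonomy $G_2^*$. To our knowledge, this is the only noncompact group in (1) previously realized on a closed manifold. Compact non-flat Ricci-flat pseudo-Kähler manifolds are known, for example [LU], but we know of none shown to have irreducible indefinite holonomy.

**Theorem A.** *Every group in (1), except possibly $Sp(p,q)$ with $pq>0$, is the holonomy group of a metric on a closed manifold. More precisely:*

1. *The tori $T^7$ and $T^8$ carry real-analytic, geodesically complete metrics with holonomy $G_2^*$ and $Spin(4,3)$ respectively. These can be taken arbitrarily $C^\infty$-close to a flat metric.*
2. *Let $p,q\ge1$ and $p+q\ge3$. For closed surfaces $\Sigma$ of infinitely many genera, $\Sigma\times T^{2(p+q-1)}$ carries a real-analytic, geodesically complete metric with holonomy $SU(p,q)$.*
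3. *There are compact nilmanifolds of dimensions $14$ and $16$ with invariant metrics of holonomy $G_2^{\mathbb C}$ and $Spin(7,\mathbb C)$ respectively.*

The new groups are $Spin(4,3)$, $Spin(7,\mathbb C)$ and the whole family of indefinite $SU(p,q)$. For $G_2^*$, what is new is that the metrics are complete deformations of a flat torus. The group $G_2^{\mathbb C}$ could also be obtained by complexifying the example of [FL].

In Riemannian signature, a Ricci-flat metric on a torus is flat, and Ricci-flat metrics on a closed manifold have finite-dimensional moduli. The second statement fails here too.

**Theorem B.** *On $T^7$, respectively $T^8$, there is a family of complete metrics $g_f$ with holonomy $G_2^*$, respectively $Spin(4,3)$. It is indexed by all nonzero smooth $2\pi$-periodic functions $f$ of mean zero and sufficiently small $C^2$ norm, and $g_f$ is analytic if $f$ is. If $g_f$ and $g_{\tilde f}$ are isometric, then $\tilde f(\phi)=f(\pm\phi+c)$ for a constant $c$.*

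The main tool is an extension of the Gibbons–Hawking ansatz [GH] to exceptional holonomy in which the equations are *linear* (Theorem 3.1). For example, write $x=(\tau,r_2,r_3)\in\mathbb R^{1,2}$, and let $y\in\mathbb R^{1,2}$ and $t\in\mathbb R$, with all coordinates taken modulo $2\pi$. Put

$$\chi=2s\sin\tau\,(\cos r_2+\cos r_3),\qquad H=1-\tfrac12|\nabla\chi|^2 .$$

For small $s\neq0$, the metric

$$H\,|dx|^2+H^{-1}\big(dt+\langle\nabla\chi,dy\rangle\big)^2+|dy+dx\times\nabla\chi|^2$$

on $T^7$ is complete and has holonomy $G_2^*$. Here the norm, gradient and cross product are Lorentzian.

## 2. Three lemmas on holonomy

Let $V$ be a real vector space with a nondegenerate symmetric form. We write $|v|^2=\langle v,v\rangle$, which can have either sign. We identify $\Lambda^2V$ with $\mathfrak{so}(V)$ by

$$(u\wedge v)w=\langle u,w\rangle v-\langle v,w\rangle u .$$

We often use the following remark. If the connection form in a global frame takes values in a Lie algebra $\mathfrak h$, then the full holonomy group lies in the connected group with Lie algebra $\mathfrak h$.

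**Lemma 2.1.** *Let $\mathfrak h=\mathfrak k\oplus\mathfrak m$ be the decomposition of a simple Lie algebra into the $+1$ and $-1$ eigenspaces of a nontrivial involution. Then $\mathfrak m$ generates $\mathfrak h$.*

*Proof.* The space $\mathfrak m+[\mathfrak m,\mathfrak m]$ is a nonzero ideal. ∎

**Lemma 2.2.** *Let $g_s$ be a smooth family of metrics on a connected open subset of $V$, with $g_0=\langle\ ,\ \rangle$. Let a dot denote $d/ds$ at $s=0$, and write $\dot g=\langle S\,\cdot\,,\cdot\,\rangle$. If $E_\mu$ and $E^\mu$ are dual bases of $V$, then*

$$\dot R(v,w)=\tfrac12\sum_\mu E^\mu\wedge\big((\partial_\mu\partial_vS)w-(\partial_\mu\partial_wS)v\big). \tag{2}$$

*Let $\mathfrak l\subset\mathfrak{so}(V)$ be generated by the values of $\dot R$ at all points. For every sufficiently small $s\ne0$, we have $\dim\mathfrak{hol}(g)\ge\dim\mathfrak l$ for $g=g_s$, and for every $g$ sufficiently $C^2$-close to $g_s$.*

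*Proof.* The variation of the Christoffel symbols is
$$\dot\Gamma(w)=\tfrac12\Big(\partial_wS+\sum_\mu E^\mu\wedge(\partial_\mu S)w\Big).$$
Since $\dot R(v,w)=\partial_v\dot\Gamma(w)-\partial_w\dot\Gamma(v)$, formula (2) follows.

Choose finitely many values $\dot R_{p_j}(v_j,w_j)$, and a set of iterated brackets of them that forms a basis of $\mathfrak l$. Join each $p_j$ to a base point by a path. Transport $s^{-1}R^g_{p_j}(v_j,w_j)$ along this path using the connection of $g$. By the Ambrose–Singer theorem, the results lie in $\mathfrak{hol}(g)$.

For $g=g_s$ they converge to the chosen values as $s\to0$. So the corresponding brackets are linearly independent for small $s\neq0$. For fixed $s$, independence persists under a $C^2$-small change of $g$. ∎

The last lemma is a form of the classical description of the holonomy of an invariant connection [KN, Ch. X].

**Lemma 2.3.** *Let $N$ be a connected Lie group with a left-invariant metric. Suppose that the Levi-Civita operators $\nabla_v\in\mathfrak{so}(\mathfrak n)$, $v\in\mathfrak n$, generate a simple Lie algebra $\mathfrak h$ with $\dim\mathfrak h>\dim N$. Then for every discrete subgroup $\Gamma$, the holonomy group of $\Gamma\backslash N$ is the connected group with Lie algebra $\mathfrak h$.*

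*Proof.* The left-invariant frame descends to $\Gamma\backslash N$, which gives one inclusion. In this frame the holonomy algebra is the same at every point. Parallel transport along $\exp(tv)$ is $\exp(-t\nabla_v)$, and it normalizes the holonomy algebra. So the holonomy algebra is an ideal of $\mathfrak h$.

If this ideal were zero, we would have $[\nabla_v,\nabla_w]=\nabla_{[v,w]}$, and hence $\dim\mathfrak h\le\dim N$. ∎

## 3. A linear ansatz for exceptional holonomy

### Split quaternions

Let $1,e_1,e_2,e_3$ be the standard basis of the complexified quaternions. Extend quaternion conjugation complex-linearly, and put $\langle u,v\rangle=\sum_{\mu=0}^3u_\mu v_\mu$. Then
$$\langle uv,w\rangle=\langle u,w\bar v\rangle=\langle v,\bar uw\rangle .$$

The split quaternions and their imaginary part are
$$\mathbb A=\operatorname{span}_{\mathbb R}(1,e_1,ie_2,ie_3)\cong M_2(\mathbb R),\qquad U=\operatorname{span}_{\mathbb R}(e_1,ie_2,ie_3).$$
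Their signatures are $(2,2)$ and $(1,2)$. For $u,v\in U$ we have $uv=-\langle u,v\rangle+u\times v$. In particular, null vectors of $U$ square to zero.

Components always refer to the basis $1,e_1,e_2,e_3$, so those with index $2$ or $3$ are imaginary. This convention removes the signature from the formulas. A point $x\in U$ has components $(x_1,x_2,x_3)=(\tau,ir_2,ir_3)$ with $\tau,r_2,r_3$ real. For $(a,b,c)$ a cyclic permutation of $(1,2,3)$, set
$$dx=\sum e_a\,dx_a,\qquad *dx_a=dx_b\wedge dx_c,\qquad \mathrm{vol}=dx_1\wedge dx_2\wedge dx_3,\qquad D=\sum e_a\frac{\partial}{\partial x_a}.$$
The operator $*$ and the form $\mathrm{vol}$ are real, and $D$ preserves $\mathbb A$-valued functions.

### The Cayley form

Let $V=\mathbb A\oplus\mathbb A$, and write $u'=(u,0)$ and $u''=(0,u)$. A $V$-valued coframe $(\eta,\xi)$ on an 8-manifold defines the metric $|\eta|^2+|\xi|^2$ and the forms
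$$\omega_a=\eta_0\wedge\eta_a+\eta_b\wedge\eta_c,\qquad \sigma_a=\xi_0\wedge\xi_a+\xi_b\wedge\xi_c,$$
$$\Phi=\eta_{0123}+\xi_{0123}-\sum_a\omega_a\wedge\sigma_a .$$

The real 4-form $\Phi$ is the split Cayley form. With the ordinary quaternions in place of $\mathbb A$, it is the usual Cayley form. We use two standard facts [Br1, Fe]. Both reduce to linear algebra that can be checked after complexification.

* The stabilizer of $\Phi$ in $\mathfrak{so}(V)$ is $\mathfrak h_1=\mathfrak{spin}(4,3)$, which is simple of dimension 21. The subalgebra annihilating $1''$ is $\mathfrak h_0=\mathfrak g_2^*$, which is simple of dimension 14. The $\mathfrak h_0$-module $\mathfrak h_1/\mathfrak h_0$ is irreducible.
* If $d\Phi=0$, the Levi-Civita connection form in the coframe $(\eta,\xi)$ takes values in $\mathfrak h_1$.

The involution $(X,Y)\mapsto(-X,Y)$ preserves $\Phi$ and $1''$. For $\epsilon=0,1$ it therefore splits $\mathfrak h_\epsilon=\mathfrak k_\epsilon\oplus\mathfrak m_\epsilon$ into block-diagonal and off-diagonal parts.

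Right multiplication by unit quaternions fixes each $\omega_a$ and $\sigma_a$. Simultaneous left multiplication rotates the two triples in the same way. Hence $\mathfrak k_1$ contains the maps

$$(X,Y)\mapsto(uX+Xv,\ uY+Yw),\qquad u,v,w\in U, \tag{3}$$

and $\mathfrak k_0$ contains those with $w=-u$. It follows that

$$\dim\mathfrak m_1\le12,\qquad\dim\mathfrak m_0\le8. \tag{4}$$

For $v\in U$, define $\rho(v)\in\mathfrak k_0$ by $\rho(v)(X,Y)=(Xv,0)$.

### The ansatz

**Theorem 3.1.** *On an open set $O\subset U$, let $B$ be an $\mathbb A$-valued function, $h$ a real function and $\alpha$ a real 1-form. Assume that*
$$DB=0,\qquad d\alpha=-{*dh},\qquad H:=h-\tfrac12|B|^2>0 .$$
*For $(t,x,y)\in\mathbb R\times O\times\mathbb A$, put*
$$\theta=dt+\alpha+\langle B,dy\rangle,\qquad \xi=dy+dx\,B,\qquad\eta=H^{-1/2}\theta+H^{1/2}dx ,$$
*where $dx\,B$ is the product in $\mathbb A$. Then $d\Phi=0$, so the metric*

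$$g=H|dx|^2+H^{-1}\theta^2+|\xi|^2 \tag{5}$$

*has holonomy contained in $Spin(4,3)$. If $B=D\chi$ for a real function $\chi$, then $g$ is the product of a line and a 7-dimensional metric with holonomy contained in $G_2^*$.*

For $B=0$ this is the Gibbons–Hawking ansatz times a flat factor. Madsen and Swann [MSw] gave a Gibbons–Hawking description of $Spin(7)$ metrics with a multi-Hamiltonian $T^4$ action, which leads to a nonlinear system.

*Proof.* Put $P_a=\partial B/\partial x_a$. Multiplying $\sum_j e_jP_j=0$ on the left by $e_a$ gives $e_cP_b-e_bP_c=P_a$. Therefore

$$d\xi=\sum_{j,a}e_aP_j\;dx_j\wedge dx_a=\sum_aP_a\,{*dx_a}. \tag{6}$$

Since $\langle B,dx\,B\rangle=0$, we have $\theta=dt+\alpha+\langle B,\xi\rangle$. By (6), $\langle B,d\xi\rangle=\frac12{*d|B|^2}$. Hence
$$d\theta=-{*dH}+\sum_jdx_j\wedge\langle P_j,\xi\rangle .$$
Now $\omega_a=\theta\wedge dx_a+H\,{*dx_a}$. The two terms involving $dH$ cancel in its differential, leaving

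$$d\omega_a=-\sum_jdx_j\wedge dx_a\wedge\langle P_j,\xi\rangle. \tag{7}$$

Put $\nu=\xi_{0123}$, and let $\iota_v$ denote contraction with the frame vector $v''$. From the definition of $\sigma_a$,

$$\iota_v\sigma_a=\langle e_av,\xi\rangle,\qquad\langle v,\xi\rangle\wedge\sigma_a=-\iota_{e_av}\nu. \tag{8}$$

Equations (7) and (8), together with the first expression in (6), give
$$\sum_ad\omega_a\wedge\sigma_a=\sum_{j,a}dx_j\wedge dx_a\wedge\iota_{e_aP_j}\nu=d\nu .$$
The second expression in (6) gives $d\sigma_a=\sum_j{*dx_j}\wedge\langle e_aP_j,\xi\rangle$. Therefore
$$\sum_a\omega_a\wedge d\sigma_a=\theta\wedge\mathrm{vol}\wedge\langle DB,\xi\rangle=0 .$$
Finally, $\eta_{0123}=H\theta\wedge\mathrm{vol}$ is closed, because every term of $dH$ and of $d\theta$ contains some $dx_j$. These three statements give $d\Phi=0$.

If $B=D\chi=\nabla\chi$, then $B$ takes values in $U$. In this case $\xi_0=d(y_0-\chi)$, and the other seven forms do not involve $y_0$. So the metric splits, and the frame vector $1''$ is parallel. ∎

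In Riemannian signature, periodic solutions of $DB=0$ are constant. Here every rational null vector gives nonconstant periodic solutions.

## 4. The tori

Let $k_1,k_2=e_1\pm ie_2$ and $k_3,k_4=e_1\pm ie_3$. These null vectors span $U$, and $\langle k_j,k_l\rangle>0$ for $j\ne l$. The functions $\phi_j=\langle k_j,x\rangle$ are $\tau\mp r_2$ and $\tau\mp r_3$. For $\epsilon\in\{0,1\}$, take

$$B=s\sum_{j=1}^4\big(k_j\cos\phi_j+\epsilon\,k_je_1\sin\phi_j\big),\qquad h=1,\qquad\alpha=0. \tag{9}$$

For a constant $v\in\mathbb A$ and a function $F$ of one variable, $D(F(\phi_j)v)=F'(\phi_j)k_jv$. Since $k_j^2=0$, it follows that $DB=0$. For small $s$ we have $H>0$.

Take all eight real coordinates modulo $2\pi$. Then (5) defines an analytic metric $g_s$ on $T^8$, with a global coframe $(\eta,\xi)$. If $\epsilon=0$, then $B=D\chi$ with $\chi=s\sum_j\sin\phi_j$, and $T^8$ splits isometrically as $S^1\times T^7$. The metric on $T^7$ is the one displayed in the introduction.

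In both cases the connection form takes values in $\mathfrak h_\epsilon$.

### 4.1. The holonomy is full

Let $\mathfrak l$ be the algebra of Lemma 2.2. At $s=0$ the coframe is the coordinate coframe and the curvature vanishes. Differentiating the $\mathfrak h_\epsilon$-valued curvature therefore gives $\mathfrak l\subset\mathfrak h_\epsilon$. We prove equality.

By (5), $\dot g=2\langle(dt+dx)\dot B,dy\rangle$. So a summand $F(\phi_j)v$ of $\dot B$ contributes $F(\phi_j)S_v$ to $S$, where
$$S_v(X,Y)=(Y\bar v,\ Xv).$$
By (2), its contribution to $\dot R(w_1,w_2)$ is
$$\tfrac12F''(\phi_j)\;k_j'\wedge S_v\big(\langle k_j',w_1\rangle w_2-\langle k_j',w_2\rangle w_1\big).$$

The argument of $S_v$ ranges over $(k_j')^\perp$, and the eight functions $\cos\phi_j,\sin\phi_j$ are linearly independent. Hence
$$k_j'\wedge S_v\big((k_j')^\perp\big)\subset\mathfrak l$$
for $v=k_j$, and also for $v=k_je_1$ if $\epsilon=1$.

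First apply $S_{k_j}$ to $\mathbb A''$. This gives $k_j'\wedge(\mathbb Ak_j)'\subset\mathfrak l$. The skew map $\rho(k_j)$ has the two-dimensional image $(\mathbb Ak_j)'$, which contains $k_j'$. So $\rho(k_j)$ spans the line $k_j'\wedge(\mathbb Ak_j)'$. Therefore $\rho(U)\subset\mathfrak l$.

Next apply $S_v$ to $1'$. This gives $k_j'\wedge v''\in\mathfrak l$. Since $[\rho(u),k_j'\wedge v'']=(k_ju)'\wedge v''$, we obtain $(k_j\mathbb A)'\wedge v''\subset\mathfrak l$. Also $k_j$ and $k_je_1$ span the plane $k_j\mathbb A$, because $e_1^2=-1$. Thus $\mathfrak l\cap\mathfrak m_\epsilon$ contains

$$\sum_j(k_j\mathbb A)'\wedge k_j''\quad(\epsilon=0),\qquad\qquad\sum_j(k_j\mathbb A)'\wedge(k_j\mathbb A)''\quad(\epsilon=1). \tag{10}$$

To count dimensions, use an area form to identify $\mathbb A\cong\operatorname{End}(\mathbb R^2)$ with $\mathbb R^2\otimes\mathbb R^2$. Then $k_j=\pm z_j\otimes z_j$ and $k_j\mathbb A=z_j\otimes\mathbb R^2$, for four pairwise non-proportional vectors $z_j$. Their cubes span $S^3\mathbb R^2$, and their squares span $S^2\mathbb R^2$. So the two spaces in (10) are
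$$S^3\mathbb R^2\otimes\mathbb R^2\qquad\text{and}\qquad S^2\mathbb R^2\otimes\mathbb R^2\otimes\mathbb R^2,$$
of dimensions 8 and 12.

By (4), they equal $\mathfrak m_0$ and $\mathfrak m_1$. Lemma 2.1 now gives $\mathfrak l=\mathfrak h_\epsilon$. By Lemma 2.2, for small $s\ne0$ the holonomy group is exactly $G_2^*$ when $\epsilon=0$, and exactly $Spin(4,3)$ when $\epsilon=1$.

We record two consequences for Section 6.

* **(a)** The algebra $\mathfrak k_0\cong\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ has dimension 6. By (3), it acts irreducibly on $\mathfrak m_0=S^3\mathbb R^2\otimes\mathbb R^2$.
* **(b)** We have $\mathfrak m_1=\{\sum u_l'\wedge v_l'':\ \sum\bar u_lv_l=0\}$. Indeed, the right side has dimension 12 and contains the second space in (10).

### 4.2. Completeness

We show that (5) is complete whenever $B$, $h$ and $\alpha$ are smooth and periodic. Write a covector as $p_t\,dt+\langle p_x,dx\rangle+\langle p_y,dy\rangle$. Along a geodesic, $p_t$ and $p_y$ are constant. So is the squared length of the covector, which equals
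$$E=H^{-1}|p_x-A|^2+Q,$$
where
$$\langle A,dx\rangle=p_t\alpha+\langle p_y,dx\,B\rangle,\qquad Q=Hp_t^2+|p_y-p_tB|^2 .$$

For fixed $p_t$ and $p_y$, the functions $A$ and $Q$ are smooth on $T^3$. In particular, the scalar $|p_x-A|^2=H(E-Q)$ is bounded along the geodesic. Hamilton's equations give
$$\Big\langle\frac{dp_x}{d\lambda},dx\Big\rangle=\tfrac12H^{-2}|p_x-A|^2\,dH+H^{-1}\langle p_x-A,dA\rangle-\tfrac12dQ ,$$
where $\lambda$ is the affine parameter.

The only term quadratic in $p_x$ is bounded. In a Euclidean norm we therefore have $\|dp_x/d\lambda\|\le c(1+\|p_x\|)$. By Gronwall's inequality, the trajectory stays in a compact subset of $T^*T^8$ on bounded intervals. So it is defined for all $\lambda$. When $\epsilon=0$, the factor $T^7$ is then complete too.

This proves Theorem A(1). ∎

### 4.3. Proof of Theorem B

Fix a small $s\neq0$, and keep $B$ as in (9). Since $k_1$ is null, $d\phi_1\wedge{*d\phi_1}=0$. So ${*d\phi_1}=d\phi_1\wedge\mu$ for a constant real 1-form $\mu$. Put
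$$h=1+f(\phi_1),\qquad\alpha=-f(\phi_1)\,\mu .$$
Then $d\alpha=-{*dh}$. Let $g_f$ be the resulting metric on $T^8$, or on the factor $T^7$ if $\epsilon=0$. If $f$ is $C^2$-small, then $g_f$ has full holonomy by Lemma 2.2, and it is complete by §4.2.

Let $T$ be the torus of translations in $(t,y)$. The Gram determinant of its standard generators has absolute value $H^{-1}$, and the quotient metric on $T^3$ is $H|dx|^2$. Automorphisms of $T$ have determinant $\pm1$. This proves the following.

> $(*)$ An isometry between two of these metrics that normalizes $T$ induces an isometry of the flat torus $(T^3,|dx|^2)$ which matches the two functions $H$.

The function $|B|^2$ has only the frequencies $\pm k_j\pm k_l$ with $j\ne l$, and none of these is null. The frequencies $k_1-k_2$ and $k_3-k_4$ do occur, since each comes from a single pair of summands of (9). Hence $f(\phi_1)$ is exactly the part of $H$ with nonzero null frequencies. Since $f\ne0$, the frequencies of $H$ span $U$.

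We claim that $T$ is a maximal compact torus of the isometry group. Let $K$ be a Killing field commuting with $T$. By $(*)$, it projects to a Killing field of the flat torus that preserves $H$. Such a field is constant, and so it vanishes because the frequencies of $H$ span $U$.

Thus $K=\sum c_l(x)K_l$, where the $K_l$ generate $T$. The Killing equation says that the symmetric product $\sum dc_l\cdot K_l^\flat$ vanishes. The orbits are nondegenerate, so the $K_l^\flat$ and the $dx_a$ are linearly independent. Hence every $c_l$ is constant, which proves the claim.

Maximal compact tori in a connected Lie group are conjugate. So if $g_f$ and $g_{\tilde f}$ are isometric, some isometry between them normalizes $T$. The induced map $\psi$ of $T^3$ is affine and preserves the set of null frequencies. Therefore $\tilde f(\phi_1)=f(\phi_1\circ\psi)$. Since $k_1$ is a primitive lattice vector, $\phi_1\circ\psi=\pm\phi_1+c$. ∎

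## 5. Holonomy $SU(p,q)$

The complex manifolds in this section are families of tori of the kind introduced by Blanchard [Bl] and Calabi [Ca]. The metrics are indefinite analogues of the semi-flat metrics of [GSVY]. In indefinite signature the period domain of the fibres contains a compact Grassmannian, so the family can vary without singular fibres.

Changing the sign of the metric exchanges $p$ and $q$, so we may assume $p\ge2$ and $q\ge1$.

### The metric

Let $A(z)$ be a $(p-1)\times q$ matrix whose entries are distinct monomials $z^N$ with $N\ge2$. Let $d$ be the largest degree of a minor of $A$, of any size. It can be made arbitrarily large. Let $\Sigma$ be the compact Riemann surface
$$y^2=1-z^{4d+4},$$
which has genus $2d+1$. The form $dz/y$ is holomorphic. It vanishes to order $2d$ at each of the two points over $z=\infty$, where $1/z$ is a local coordinate, and it has no other zeros.

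Give $W=\mathbb C^{p-1}\oplus\mathbb C^q$ its standard positive definite Hermitian metric, with coordinates $(w_1,w_2)$. For real $s\ne0$, put
$$Z=sA(z),\qquad\Pi_z=\{w_1=Zw_2\}\subset W,\qquad\Delta=\det(1+ZZ^*).$$
The map $z\mapsto\Pi_z$ extends holomorphically from $\mathbb{CP}^1$ to the Grassmannian.

By the Cauchy–Binet formula, $\Delta$ is the sum of the squared moduli of all minors of $Z$, including the empty minor $1$. So $|z|^{-2d}\Delta$ is positive and analytic near $\infty$. Therefore
$$g_\Sigma=\Delta^2\,|dz/y|^2$$
is a positive definite analytic metric on all of $\Sigma$.

Choose a lattice $\Lambda\subset W$ and put $M=\Sigma\times W/\Lambda$. Define a metric $g_s$ and an almost complex structure $J$ on $M$ by declaring the splitting $T\Sigma\oplus\Pi_z^\perp\oplus\Pi_z$ orthogonal, with:

* $g_\Sigma$ and the given complex structure on $T\Sigma$;
* the standard metric and multiplication by $i$ on $\Pi_z^\perp$;
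* minus the standard metric and multiplication by $-i$ on $\Pi_z$.

This is an analytic almost Hermitian structure of complex signature $(p,q)$. On $\Pi_z$ the two sign changes cancel in the fundamental form $g_s(J\cdot,\cdot)$. That form is therefore the sum of the area form of $\Sigma$ and the constant Kähler form of $W$. In particular it is closed.

### The holonomy lies in $SU(p,q)$

Over $z\ne\infty$, consider the columns of 1-forms
$$\beta=dw_1-Z\,dw_2,\qquad\gamma=d\bar w_2+Z^t\,d\bar w_1 .$$
The first is complex-linear on $W$ and vanishes on $\Pi_z$. The second is antilinear and vanishes on $\Pi_z^\perp$. So $(dz/y,\beta,\gamma)$ is a coframe of type $(1,0)$ for $J$. In this coframe,

$$g_s=\Delta^2|dz/y|^2+\beta^*(1+ZZ^*)^{-1}\beta-\gamma^*(1+Z^t\bar Z)^{-1}\gamma. \tag{11}$$

Both $1+ZZ^*$ and $1+Z^t\bar Z$ have determinant $\Delta$. Hence the complex volume form
$$\Omega=\frac{dz}{y}\wedge\beta_1\wedge\dots\wedge\beta_{p-1}\wedge\gamma_1\wedge\dots\wedge\gamma_q$$
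has constant length. It is closed, because $Z$ is holomorphic in $z$.

It follows that $J$ is integrable, that $g_s$ is pseudo-Kähler, and that $\Omega$ is holomorphic and parallel over $z\neq\infty$. By continuity, $g_s$ is pseudo-Kähler on all of $M$. The form $\Omega$ is bounded, so it extends holomorphically across the two remaining fibres, and the extension is parallel. Thus $\operatorname{Hol}(g_s)\subset SU(p,q)$.

### The holonomy is full

Near $(z,y)=(0,1)$, use the coordinate $\zeta$ with $d\zeta=dz/y$ and $\zeta(0)=0$. On this neighbourhood, (11) depends smoothly on $s$ through $s=0$, and
$$g_0=|d\zeta|^2+|dw_1|^2-|dw_2|^2,\qquad\dot g=-4\operatorname{Re}(dw_1^*A\,dw_2).$$

At $s=0$ we have $J(w_1,w_2)=(iw_1,-iw_2)$. The endomorphism $S$ of Lemma 2.2 vanishes on $T\Sigma$ and equals $S_A$ on $W$, where for any matrix $E$
$$S_E(w_1,w_2)=(-2Ew_2,\ 2E^*w_1),\qquad S_{iE}=JS_E .$$
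Let $e=\partial/\partial\operatorname{Re}\zeta$ and $A_{\zeta\zeta}=d^2A/d\zeta^2$. For $w\in W$, formula (2) gives
$$2\dot R(e,w)=e\wedge u+Je\wedge Ju,\qquad u=S_{A_{\zeta\zeta}}w .$$

The entries of $A_{\zeta\zeta}$ vanish at $0$ to the distinct orders $N-2$, so they are linearly independent functions. The values of $A_{\zeta\zeta}$ therefore span all matrices over $\mathbb C$, and the vectors $u$ span $W$ over $\mathbb R$.

The operators $e\wedge u+Je\wedge Ju$, for $u\in W$, form the off-diagonal part of $\mathfrak{su}(p,q)$ with respect to $\mathbb Ce\oplus W$. By Lemma 2.1 they generate $\mathfrak{su}(p,q)$. By Lemma 2.2, $\operatorname{Hol}(g_s)=SU(p,q)$ for small $s\neq0$.

### Completeness

Along a geodesic, the momentum in the $W$ direction is conserved. The $W$ component of the velocity is obtained from it by a Euclidean reflection, so that component is bounded. The squared length of the velocity is constant and $g_\Sigma$ is positive definite, so the $T\Sigma$ component is bounded as well. The velocity therefore stays in a compact subset of $TM$, and the geodesic is complete.

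This proves Theorem A(2). ∎

## 6. The complex exceptional groups

If $B$ is linear and $H=1$, then the coframe of Theorem 3.1 satisfies the structure equations of a nilpotent Lie group. This gives a $G_2^*$ example of the kind studied in [FL]. Adding one further bracket enlarges the holonomy to $Spin(4,3)$. We verify both cases directly and then complexify.

Let
$$k=e_1+ie_2,\qquad n=\tfrac12(e_1-ie_2),\qquad m=ie_3 .$$
Then $k^2=n^2=km+mk=0$, $\langle k,n\rangle=1$ and $|m|^2=-1$. For $\epsilon\in\{0,1\}$, define symmetric endomorphisms of $\mathbb A$ by
$$Cv=\langle n,v\rangle n+\langle m,v\rangle k+\langle k,v\rangle m,\qquad Lv=\epsilon\,kvn .$$
We have $C1=0$, $Ck=n$, $Cn=m$ and $Cm=-k$. So $C$ is invertible on $U$, and

$$\operatorname{tr}C^2=0,\qquad L^2=0,\qquad LCv=\langle k,v\rangle Lm. \tag{12}$$

### The Lie algebra

Define a skew bracket on $V$ by
$$[u',w']=\tfrac12\big(C(wu-uw)\big)'',\qquad[u',v'']=\langle k,u\rangle(Lv)''-\langle Cu,v\rangle1',\qquad[v'',w'']=0 .$$

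The vector $1'$ is central, and $\mathbb R1'+\mathbb A''$ is abelian and contains all brackets. So there are only two cases of the Jacobi identity to check.

* On $\Lambda^3U'$, use the complexified basis. We have $[e_b',e_c']=-(Ce_a)''$, and by (12),
$$\sum_a[e_a',(Ce_a)'']=(LCk)''-(\operatorname{tr}C^2)\,1'=0 .$$
* For $u',w',v''$ we have $[[u',w'],v'']=0$. By (12),
$$[u',[w',v'']]=-\langle k,u\rangle\langle k,w\rangle\langle Lm,v\rangle\,1',$$
which is symmetric in $u$ and $w$.

The resulting Lie algebra is nilpotent, with central series
$$V\supset\mathbb R1'+\mathbb A''\supset\mathbb R1'+(L\mathbb A)''\supset\mathbb R1'\supset0 .$$
Its structure constants are rational in the basis formed from $1,e_1,ie_2,ie_3$.

For $\epsilon=1$, call this algebra $\mathfrak n_1$. For $\epsilon=0$, it is the orthogonal direct sum of the central line $\mathbb R1''$ and a 7-dimensional ideal, which we call $\mathfrak n_0$.

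### The connection

For $u\in\mathbb A$, put
$$M_u=(n\bar u)'\wedge n''+(m\bar u)'\wedge k''+(k\bar u)'\wedge m'' .$$
Equivalently, $M_u(X,Y)=\big(-(CY)\bar u,\ C(Xu)\big)$. The Levi-Civita operators are

$$\nabla_{u'}=\tfrac12M_u,\qquad\nabla_{v''}=-\tfrac12\rho(Cv)-k'\wedge(Lv)''. \tag{13}$$

Indeed, these operators are skew, and they have no torsion:
$$\begin{aligned}
\nabla_{u'}w'-\nabla_{w'}u'&=\tfrac12\big(C(wu-uw)\big)''=[u',w'],\\
\nabla_{u'}v''-\nabla_{v''}u'&=\tfrac12\big(u\,Cv-(Cv)\bar u\big)'+\langle k,u\rangle(Lv)''=[u',v''],\\
\nabla_{v''}w''-\nabla_{w''}v''&=\big(\langle Lv,w\rangle-\langle Lw,v\rangle\big)k'=0 .
\end{aligned}$$

Since $n^2+mk+km=0$ and $k\,Lv=0$, fact (b) of §4.1 shows that all the operators (13) lie in $\mathfrak h_1$. The $M_u$ and the $\rho(Cv)$ annihilate $1''$, so they lie in $\mathfrak h_0$.

**Lemma 6.1.** *The operators (13) generate $\mathfrak h_\epsilon$.*

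*Proof.* Let $\mathfrak a\subset\mathfrak h_0$ be generated by the $M_u$. For $w\in U$ we have $[\rho(w),M_u]=M_{\bar wu}$. So $\mathfrak b=\mathfrak a+\rho(U)$ is a subalgebra, and $\mathfrak a$ is an ideal in it.

For $u\in U$, the block-diagonal operator $[M_1,M_u]$ acts on the second summand by
$$Y\mapsto2C\big((CY)\times u\big).$$
This is nonzero for $u\neq0$, whereas $\rho(U)$ acts trivially on the second summand. Hence $\dim(\mathfrak b\cap\mathfrak k_0)\ge6$, and $\mathfrak b$ contains $\mathfrak k_0$.

The algebra $\mathfrak b$ also contains the nonzero element $M_1\in\mathfrak m_0$. By fact (a), $\mathfrak b=\mathfrak h_0$. Since $\mathfrak h_0$ is simple, $\mathfrak a=\mathfrak h_0$. This settles the case $\epsilon=0$.

If $\epsilon=1$, then $\nabla_{1''}1''=\langle kn,1\rangle k'=-k'\ne0$, so $\nabla_{1''}\notin\mathfrak h_0$. Since $\mathfrak h_1/\mathfrak h_0$ is irreducible, the operators generate $\mathfrak h_1$. ∎

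### Proof of Theorem A(3)

Regard $\mathfrak n_\epsilon\otimes\mathbb C$ as a real Lie algebra, with the metric $\operatorname{Re}\langle\ ,\ \rangle$. It is nilpotent and has rational structure constants. By Malcev's theorem [Ma], its simply connected group has a cocompact lattice.

Its Levi-Civita operators are given by the complex-bilinear extension of (13). By Lemma 6.1 they generate $\mathfrak h_\epsilon\otimes\mathbb C$. This algebra is simple as a real Lie algebra. Its real dimension is $28>14$ for $\epsilon=0$, and $42>16$ for $\epsilon=1$.

By Lemma 2.3, the compact quotients have holonomy exactly $G_2^{\mathbb C}$ and $Spin(7,\mathbb C)$. Together with [Y, Bea, J], this completes the proof of Theorem A. ∎

Applied to $\mathfrak n_1$ itself, the same argument gives an 8-dimensional compact nilmanifold with holonomy $Spin(4,3)$.

**What is not proved.** We do not know whether $Sp(p,q)$ with $pq>0$ occurs on a closed manifold. We do not claim that the nilmanifolds of this section are complete. None of the closed manifolds constructed here is simply connected.
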